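\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\dI}{{\dot I}}
\newcommand{\dJ}{{\dot J}}
\newcommand{\dK}{{\dot K}}
\newcommand{\Db}{\bar D}
\newcommand{\Nb}{\bar\nabla}
\newcommand{\Xb}{\bar\Xi}
\newcommand{\Sib}{\bar\Sigma}
\newcommand{\Del}{\bar\Delta}
\newcommand{\intz}{\int\!\rd^4x\,\rd^n\theta\,\rd^n\bar\theta\,}

\begin{document}

\begin{center}
{\large\bf Reducible complex linear Goldstino superfield\\
for any number of supersymmetries}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the complex linear Goldstino model does not need its nonlinear
derivative constraint. With nilpotency alone, the free action has a gauge
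symmetry, and its Lagrangian is exactly that of Volkov and Akulov times a
determinant of auxiliary fields. This result is derived for every $\cN$ and in
an arbitrary curved superspace. The derivative constraint, by contrast, leaves
the Goldstini arbitrary only if a dimension-1/2 torsion vanishes, which fails
in generic $\cN=3$ supergravity.
\end{abstract}

\section{Introduction}

The Volkov-Akulov (VA) Goldstino \cite{VA} can be placed in a constrained
superfield in several ways. Such a superfield is called irreducible if the
Goldstino is its only independent component, and reducible otherwise
\cite{BHKMS}. For $\cN=1$ there are three standard scalar families:
(i) the chiral one, with irreducible \cite{Rocek,IK} and reducible
\cite{Casalbuoni,KS} versions;
(ii) the real one, also with irreducible \cite{LR} and reducible \cite{KMT}
versions;
(iii) the modified complex linear superfield of Kuzenko and Tyler \cite{KT},
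which is irreducible and obeys\footnote{A different irreducible model, with
$\Db^2\Gamma=0$, is discussed in \cite{FHKU,KT15}.}
\begin{equation}\label{KTall}
 -\tfrac14\Db^2\Sigma=f\,,\qquad \Sigma^2=0\,,\qquad
 -\tfrac14\Sigma\Db^2D_\alpha\Sigma=fD_\alpha\Sigma\,.
\end{equation}
The chiral family and the spinor superfield of Samuel and Wess \cite{SW} have
been extended to all $\cN$ in Minkowski superspace \cite{Wess,KM,CDF} and to
$\cN=2$ supergravity \cite{KMT}. To our knowledge, the model (iii) has been
formulated only for $\cN=1$, and its dynamics studied only with all three
constraints imposed \cite{KT,K15,BHKMS}.

In this note the model (iii) is strengthened in three respects.
\begin{itemize}
\item[(a)] The last constraint in \eqref{KTall} is removed. It turns out to be
an auxiliary field equation combined with a gauge condition. The action of the
resulting reducible model is computed off shell in closed form for every $\cN$,
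eq.~\eqref{main}.
\item[(b)] The reducible model and an irreducible version of it are constructed
in any curved $\cN$-extended superspace, with no torsion constraints. The action
is again computed exactly, eq.~\eqref{mainc}.
\item[(c)] We find the necessary and sufficient condition on the geometry,
eq.~\eqref{Tzero}, for the last constraint in \eqref{KTall} to generalise.
The same condition is necessary for the nilpotent chiral superfields of
\cite{KM,CDF,KMT}. In $\cN=3$ conformal supergravity it holds only for
conformally flat backgrounds, so (b) covers geometries where those models are
obstructed.
\end{itemize}

Our nilpotency conditions are patterned on those used for chiral superfields in
\cite{KM,CDF}. We also use the description of the Goldstino as a space-filling
brane in superspace \cite{VA,BMST}, and the known idea of representing this brane
by a Grassmann delta function \cite{GKK,BHKMS,CG}.

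We put $n=2\cN$ and merge spinor and $R$-symmetry indices into
$I,\dI=1,\dots,n$. The flat spinor derivatives are
\begin{equation}
 D_I=\frac{\partial}{\partial\theta^I}+\ri\bar\theta^{\dJ}\partial_{I\dJ}\,,\qquad
 \Db_{\dJ}=\frac{\partial}{\partial\bar\theta^{\dJ}}+\ri\theta^I\partial_{I\dJ}\,,
 \qquad \{D_I,\Db_{\dJ}\}=2\ri\partial_{I\dJ}\,,
\end{equation}
where $\partial_{I\dJ}$ is $\sigma^a_{\alpha\dot\alpha}\partial_a$ times the unit
matrix in the $R$-symmetry indices. For odd $u$ one has
$\overline{D_Iu}=\Db_{\dI}\bar u$. The \emph{body} of a superfield is what
remains when $\theta$, $\bar\theta$ and all other nilpotent quantities are set
to zero. An even superfield or matrix is invertible precisely when its body is.
All statements are classical and local in space-time.

\section{Nilpotent complex linear superfield}\label{sec2}

With $\varepsilon^{\dot n\dots\dot 1}=1$, define
\begin{equation}\label{Deltas}
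 \Del=\frac1{n!}\,\varepsilon^{\dK_1\dots\dK_n}\Db_{\dK_1}\cdots\Db_{\dK_n}\,,\qquad
 \Del^{\dJ}=\frac1{(n-1)!}\,\varepsilon^{\dJ\dK_2\dots\dK_n}
 \Db_{\dK_2}\cdots\Db_{\dK_n}\,,
\end{equation}
so that $\Db_{\dK}\Del^{\dJ}=\delta_{\dK}^{\dJ}\Del$. For $n$ odd superfields
$\zeta^{\dJ}$ we write $\delta(\zeta)=\zeta^{\dot1}\cdots\zeta^{\dot n}$. Then
$\Del\,\delta(\bar\theta)=1$, and we normalise the Berezin integral of
$\delta(\bar\theta)\overline{\delta(\bar\theta)}$ to unity.

The model consists of an even complex scalar $\Sigma$ with the constraints
\begin{equation}\label{con}
 \Del\Sigma=f\,,\qquad \Sigma\,\Del^{\dJ}\Sigma=0\,,
\end{equation}
where $f\neq0$ is a real constant, and the free action
\begin{equation}\label{S}
 S=-\intz\Sigma\Sib\,.
\end{equation}
For $\cN=1$, eqs.~\eqref{con} are the first two constraints in \eqref{KTall},
up to a constant rescaling of $\Sigma$. Indeed, $\Sigma^2=0$ gives
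$\Sigma\Db_{\dot\alpha}\Sigma=0$, and the converse follows from \eqref{sol}
below.\footnote{For $\cN>1$ the condition $\Sigma^2=0$ would be too weak. It
allows $\Sigma=f\delta(\bar\theta)+\varphi\,\bar\theta^{\dot1}\bar\theta^{\dot2}$
with any chiral $\varphi$.}

Three elementary facts will be used repeatedly. Let $\zeta^1,\dots,\zeta^m$ be
odd superfields such that the body of the matrix
$(D_I\zeta^r,\Db_{\dI}\zeta^r)$ has rank $m$. They can then be taken as $m$ of
the Grassmann coordinates, with $x$ unchanged. This change of coordinates is
algebraic at each $x$, so it may be complex. Let $(\zeta)$ denote the ideal of
superfields of the form $\zeta^rw_r$. Expansion in powers of $\zeta$ gives the
first fact:
\begin{equation}\label{F1}
\begin{aligned}
 u\,\zeta^r=0\ \text{ for all } r
 &\quad\Longleftrightarrow\quad u=h\,\zeta^1\cdots\zeta^m\ \text{ for some }h\,,\\
 u\,\zeta^1\cdots\zeta^m=0
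 &\quad\Longleftrightarrow\quad u\in(\zeta)\,.
\end{aligned}
\end{equation}
Now let $m=n$, and let the matrix $\Db\zeta=(\Db_{\dK}\zeta^{\dJ})$ be invertible.
The second fact is that, for even $h$,
\begin{equation}\label{F2}
\begin{aligned}
 D_{A_1}\cdots D_{A_k}\big(h\,\delta(\zeta)\big)&\in(\zeta)\,,\qquad k<n\,,\\
 \Del\big(h\,\delta(\zeta)\big)-h\det(\Db\zeta)&\in(\zeta)\,,
\end{aligned}
\end{equation}
where $D_A=(\partial_a,D_I,\Db_{\dI})$. This is the Leibniz rule: a term lies in
$(\zeta)$ unless each of the $n$ factors $\zeta$ is differentiated.

The third fact is that \emph{a chiral superfield in $(\zeta)$ vanishes}.
Suppose its expansion in $\zeta$ starts at degree $k\geq1$, and apply $k$
derivatives $\Db$. The result is zero by chirality. Modulo $(\zeta)$, it is also
a nonzero multiple of the leading coefficient contracted with $k$ copies of the
invertible matrix $\Db\zeta$. Hence the leading coefficient vanishes.

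To solve \eqref{con}, introduce
\begin{equation}\label{Xi}
 \Xb^{\dJ}=f^{-1}\Del^{\dJ}\Sigma\,,\qquad
 \Db_{\dK}\Xb^{\dJ}=\delta_{\dK}^{\dJ}\,.
\end{equation}
The nilpotency constraint reads $\Sigma\,\Xb^{\dJ}=0$, so
$\Sigma=h\,\delta(\Xb)$ by \eqref{F1}. The linear constraint and \eqref{F2} give
$h-f\in(\Xb)$, and therefore
\begin{equation}\label{sol}
 \Sigma=f\,\delta(\Xb)\,.
\end{equation}
Conversely, take any odd $\zeta^{\dJ}$ with $\Db\zeta$ invertible and set
\begin{equation}\label{Szeta}
 \Sigma[\zeta]=\frac{f\,\delta(\zeta)}{\det(\Db\zeta)}\,.
\end{equation}
By \eqref{F2}, this obeys the nilpotency constraint, and $\Del\Sigma[\zeta]-f$
lies in $(\zeta)$. The latter superfield is chiral, so it vanishes.

Under $\zeta\to\zeta M$, with $M$ an invertible even matrix, the numerator of
\eqref{Szeta} is multiplied by $\det M$. So is the denominator, modulo $(\zeta)$.
Thus $\Sigma[\zeta]$ depends only on the ideal $(\zeta)$. This ideal is recovered
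from $\Sigma$ as the set of all $u$ with $u\Sigma=0$. The solutions of
\eqref{con} are therefore in one-to-one correspondence with such ideals, that is,
with the surfaces $\zeta=0$ in complexified superspace.

A reducible Goldstino superfield always comes with an open condition stating that
supersymmetry is broken, such as $D^2\Phi\neq0$ for a nilpotent chiral $\Phi$.
Here we require the top component of $\Sigma\Sib$ to have nowhere vanishing body.
By \eqref{sol}, this body is $f^2$ times the body of
\begin{equation}\label{nondeg}
 \det\begin{pmatrix}D_I\Xi^J&D_I\Xb^{\dJ}\\
 \Db_{\dI}\Xi^J&\Db_{\dI}\Xb^{\dJ}\end{pmatrix}
 =\det(1-B\bar B)\,,\qquad B_I{}^{\dJ}=D_I\Xb^{\dJ}\,.
\end{equation}
We call $\Sigma$ \emph{non-degenerate} if \eqref{nondeg} is invertible, and
assume this from now on. The vacuum $\Sigma=f\delta(\bar\theta)$ has $B=0$.

The action becomes simple if $\Sigma$ is expanded about its own zero locus
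instead of $\theta=0$. By non-degeneracy, $(x,\Xi,\Xb)$ are coordinates, so the
equations $\Xi=\Xb=0$ have a unique solution
\begin{equation}\label{Y}
 Y:\qquad\theta^I=\lambda^I(x)\,,\qquad\bar\theta^{\dI}=\bar\lambda^{\dI}(x)\,.
\end{equation}
The equations are invariant under conjugation, so by uniqueness $\bar\lambda$ is
the conjugate of $\lambda$. Since $Y$ is defined covariantly, supersymmetry moves
it as a submanifold of superspace, which is the VA transformation law of
$\lambda$. The substitution \eqref{Y} will be denoted by $|_Y$.

The matrix of spinor derivatives of $\theta-\lambda(x)$ and
$\bar\theta-\bar\lambda(x)$ is invertible. There are thus unique linear
combinations $\eta^I,\bar\eta^{\dI}$ of these differences, with $x$-dependent
coefficients, that obey
\begin{equation}\label{eta}
 D_I\eta^J|_Y=\delta_I^J\,,\qquad D_I\bar\eta^{\dJ}|_Y=0
\end{equation}
and the conjugate relations. They are determined by $\lambda$ alone.

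By \eqref{Xi} and \eqref{eta}, $(x,\eta,\Xb)$ are also coordinates. In these
coordinates $\bar\eta=-g(x,\eta)+\Xb M$, with a unique $g$ and some even matrix
$M$. Restricting this relation to $Y$ gives $g(x,0)=0$, and restricting its $\Db$
derivative gives $M|_Y=1$. The ideal $(\Xb)$ therefore has a unique set of
generators of the form
\begin{equation}\label{graph}
 \zeta^{\dJ}=\bar\eta^{\dJ}+\eta^Ib_I{}^{\dJ}(x)
 +\sum_{k=2}^n\eta^{I_1}\cdots\eta^{I_k}\,c_{I_1\dots I_k}{}^{\dJ}(x)\,,
\end{equation}
with antisymmetric $c$. Applying $D_I$ and restricting to $Y$ gives $b=B|_Y$.

Conversely, choose any $\lambda$, $b$ and $c$ with $\det(1-b\bar b)$ invertible.
Then \eqref{graph} and \eqref{Szeta} define a non-degenerate solution whose zero
locus is \eqref{Y}. Hence $(\lambda,b,c)$ is a complete set of independent
component fields. Each step above is algebraic or involves finitely many
derivatives, so the passage between these fields and the components of $\Sigma$
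at $\theta=0$ is local in both directions.

We now evaluate the action. The product $\delta(\zeta)\overline{\delta(\zeta)}$
has $2n$ odd factors, each vanishing at $\eta=\bar\eta=0$. Only the terms of
\eqref{graph} that are linear in $\eta,\bar\eta$ can contribute, and they produce
a determinant. The denominator in \eqref{Szeta} is then needed only on $Y$, where
it equals one. We obtain
\begin{equation}\label{SSbar}
 \Sigma\Sib=f^2\det(1-b\bar b)\,{\cal V}\,,\qquad
 {\cal V}=\delta(\bar\eta)\,\overline{\delta(\bar\eta)}\,.
\end{equation}

Let $E={\rm Ber}(E_M{}^A)$ be the Berezinian of the supervielbein, which equals
one in the standard flat coordinates. For any scalar superfield $u$,
\begin{equation}\label{delta}
 \intz E\,{\cal V}\,u=\int\!\rd^4x\,\det(\mathbb E_m{}^a)\;u|_Y\,,
\end{equation}
where $\rd x^m\,\mathbb E_m{}^a$ is the pullback of the one-form $E^a$ to $Y$.
To prove this, pass to the coordinates $(x,\eta,\bar\eta)$. The Grassmann
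integral gives $(E'u)|_Y$, where $E'$ is the Berezinian of the supervielbein in
the new coordinates. The Berezinian of a supermatrix equals the determinant of
its even-even block times the determinant of the odd-odd block of its inverse.
On $Y$ the first block is $\mathbb E_m{}^a$, since $\partial/\partial x^m$ at
fixed $\eta,\bar\eta$ is tangent to $Y$. The second block consists of the spinor
derivatives of $\eta,\bar\eta$, and is the unit matrix on $Y$ by \eqref{eta}.
This establishes \eqref{delta}.

Combining \eqref{SSbar} and \eqref{delta} gives the main result of this section:
\begin{equation}\label{main}
 S=-f^2\!\int\!\rd^4x\,
 \det\!\big(\delta_m^a+\ri\lambda\sigma^a\partial_m\bar\lambda
 -\ri\partial_m\lambda\sigma^a\bar\lambda\big)\,\det(1-b\bar b)\,.
\end{equation}
It is exact and holds off shell. The first factor is the $\cN$-extended VA
Lagrangian. The complex $n\times n$ matrix $b$ is auxiliary, with the equation of
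motion
\begin{equation}\label{beq}
 \det(1-b\bar b)\;\bar b\,(1-b\bar b)^{-1}=0\,.
\end{equation}
Its only non-degenerate solution is $b=0$. The fields $c$ are absent from
\eqref{main}, so they are pure gauge. Thus \emph{for every $\cN$, the model
\eqref{con}, \eqref{S} on non-degenerate configurations is classically equivalent
to the VA theory}.

The gauge symmetry has a simple superfield form. Putting $\zeta=\Xb-v$ in
\eqref{Szeta} and working to first order in the odd superfield $v^{\dJ}$, we find
the general variation compatible with the constraints,
\begin{equation}\label{var}
 \delta_v\Sigma=(\Db_{\dJ}v^{\dJ})\Sigma-v^{\dJ}\Db_{\dJ}\Sigma
 =\Db_{\dJ}(v^{\dJ}\Sigma)\,.
\end{equation}
The full equation of motion is therefore $\Sigma\Db_{\dJ}\Sib=0$. Only the class
of $v$ modulo $(\Xb)$ matters in \eqref{var}, and $\eta\in(\Xi,\Xb)$. Shifts of
$c$ thus take the form
\begin{equation}\label{gauge}
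 \delta_\Lambda\Sigma=\Db_{\dJ}\big(\Xi^I\Xi^K\Lambda_{IK}{}^{\dJ}\,\Sigma\big)\,.
\end{equation}
For any odd $\Lambda$ the right-hand side lies in $(\Xi)$ and is annihilated by
$\Sib$. This verifies the invariance of $\Sigma\Sib$ independently of
\eqref{main}.

For $\cN=1$, eq.~\eqref{gauge} becomes
$\delta_\Lambda\Sigma=\Db_{\dot\alpha}(\Lambda^{\dot\alpha}\Sigma\Sib)$.
In this case the constraint $\Sigma^2=0$ was solved in \cite{KT} in terms of a
spinor $\bar\rho$, a complex vector $U_a$ and a second spinor $\bar\chi$. These
are traded here for $\lambda$, $b$ and $c$. With the fermions switched off, and in
the normalisation of \cite{KT}, one has
$U_{\alpha\dot\alpha}=2fb_{\alpha\dot\alpha}$ and
\begin{equation}
 f^2\det(1-b\bar b)=f^2-\tfrac12\bar U^aU_a+\frac{|U^aU_a|^2}{16f^2}\,.
\end{equation}
This agrees with the potential $f^2+\bar FF-\frac12\bar U^aU_a$ of the free
multiplet, evaluated on the solution $fF=\frac14U^aU_a$ found there.

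\section{Comparison to other Goldstino models}\label{sec3}

An irreducible superfield is obtained by adding to \eqref{con} the covariant
conditions
\begin{equation}\label{irr}
 \Sigma\Sib\;D_{[I_1}\cdots D_{I_k]}\Xb^{\dJ}=0\,,\qquad k=1,\dots,n\,.
\end{equation}
The antisymmetrisation is redundant here, but will matter in supergravity.
By \eqref{F1}, these conditions state that
$D_{[I_1}\cdots D_{I_k]}\Xb|_Y=0$. The Leibniz rule expresses an antisymmetrised
derivative of $\Xb M$ through antisymmetrised derivatives of $\Xb$ of the same or
lower order. We may therefore replace $\Xb$ by the generators \eqref{graph}.

The condition with $k=1$ is then $b=0$. For $k\geq2$, the terms of degree greater
than $k$ in \eqref{graph} do not contribute, and the condition reads
\begin{equation}\label{rec}
 \pm k!\,c_{I_1\dots I_k}{}^{\dJ}+\dots=0\,.
\end{equation}
The dots depend locally on $\lambda$, $b$ and the $c$'s with fewer than $k$ lower
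indices. This system is triangular. Hence \emph{eqs.~\eqref{irr} have exactly one
solution for every $\lambda(x)$}. They impose the auxiliary equation \eqref{beq}
and fix the gauge freedom completely.

The $\cN$-extended form of the last constraint in \eqref{KTall} is
\begin{equation}\label{KTN}
 \Sigma\,\Del D_I\Sigma=fD_I\Sigma\,.
\end{equation}
We claim that \eqref{KTN} and \eqref{irr} are each equivalent to
\begin{equation}\label{tangent}
 D_I\Xb^{\dJ}\in(\Xb)\,.
\end{equation}

If \eqref{KTN} holds, then $D_I\Sigma$ is a multiple of $\Sigma$, so
$\Xb D_I\Sigma=0$. Differentiating $\Xb\Sigma=0$ now gives $(D_I\Xb)\Sigma=0$,
which is \eqref{tangent}. Conversely, \eqref{tangent} and \eqref{sol} give
$D_I\Sigma=u_I\Sigma$ for some odd $u_I$. In $\Sigma\Del(u_I\Sigma)$, every term
with fewer than $n$ derivatives on the second $\Sigma$ vanishes by \eqref{F2}.
Since $n$ is even, what remains is $u_I\Sigma\Del\Sigma=fD_I\Sigma$.

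If \eqref{tangent} holds, then $D_I$ maps $(\Xb)$ into itself and \eqref{irr}
follows. Non-degeneracy is automatic in this case, because $B$ has no body.
For the converse, let $\mathfrak K$ be the set of superfields $u$ such that
$D_{I_1}\cdots D_{I_k}u|_Y=0$ for all $k\geq0$. This set is closed under $D_I$
and under multiplication by arbitrary superfields. By \eqref{irr} it contains
$\Xb$, and therefore also $D_I\Xb$ and $(\Xb)$. Write $D_I\Xb^{\dJ}=u_0(x,\Xi)$
modulo $(\Xb)$, so that $u_0\in\mathfrak K$. Suppose the expansion of $u_0$ in
$\Xi$ starts at degree $k$. Since $D_I\Xi^J|_Y=\delta_I^J$, its leading
coefficient is proportional to $D_{I_1}\cdots D_{I_k}u_0|_Y=0$. Thus $u_0=0$,
and the claim is proved.

It follows that the model of \cite{KT} is the $\cN=1$ case of ours, with $b$
eliminated and the gauge fixed. The role of the derivative constraint differs
from that in the chiral family. Ro\v{c}ek's constraint is purely an auxiliary
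field equation of the reducible model \cite{BHKMS}, whereas \eqref{KTN} also
contains a gauge condition, which no field equation can supply.

The link with the spinor models is provided by the superfield
\begin{equation}
 \cB_I{}^{\dJ}=D_I\Xb^{\dJ}-2\ri\,\Xb^{\dK}\partial_{I\dK}\Xb^{\dJ}\,,
 \qquad \cB|_Y=b\,,
\end{equation}
which is chiral by \eqref{Xi}. Eq.~\eqref{tangent} is equivalent to
$\cB\in(\Xb)$, and hence to $\cB=0$. Together with \eqref{Xi}, this is the
Samuel-Wess system \cite{SW} and its $\cN$-extended version \cite{Wess,CDF}.
Setting $b=0$ in \eqref{main} recovers the known equivalence of that system to the
VA theory \cite{CDF}. Our result shows that the equivalence survives when the
nonlinear Samuel-Wess constraint is dropped and $\Xb-\bar\theta$ is left as an
unconstrained chiral superfield.

Finally, the real and chiral composites
\begin{equation}
 V=f^{-1}\Sigma\Sib\,,\qquad \Phi=f^{-1}\Del(\Sigma\Sib)
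\end{equation}
are gauge invariant by \eqref{SSbar}. For $\cN=1$ and $b=0$ they can be evaluated
in the gauge \eqref{irr}, where they are the Lindstr\"om-Ro\v{c}ek and Ro\v{c}ek
superfields \cite{KT}.

\section{Couplings to matter and supergravity}\label{sec4}

Consider a curved $\cN$-extended superspace with an invertible supervielbein and
covariant derivatives
\begin{equation}\label{alg}
 \nabla_A=(\nabla_a,\nabla_I,\Nb_{\dI})\,,\qquad
 [\nabla_A,\nabla_B\}=T_{AB}{}^C\nabla_C+R_{AB}\,.
\end{equation}
The structure group is the Lorentz group times a subgroup of ${\rm U}(\cN)$, as
in \cite{Howe}, and $R_{AB}$ takes values in its Lie algebra. No constraints on
the torsion are assumed for now. The operators $\Del$ and $\Del^{\dJ}$ are defined
by \eqref{Deltas} with $\Db\to\Nb$.

Let $X$ be any invertible even scalar superfield. It may be a constant or a
composite of matter and compensator fields, and it need not be chiral. We replace
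\eqref{con} by
\begin{subequations}\label{conc}
\begin{align}
 \Sigma\,\nabla_{A_1}\cdots\nabla_{A_k}\Sigma&=0\,,\qquad k=0,\dots,n-1\,,
 \label{conc1}\\
 \Sigma\,\Del\Sigma&=X\Sigma\,,\label{conc2}
\end{align}
\end{subequations}
with $\Del\Sigma$ invertible. The ${\rm U}(1)$ charge of $\Sigma$ is chosen so
that \eqref{conc2} is covariant. For $\cN=1$, eq.~\eqref{conc1} is equivalent to
$\Sigma^2=0$.

The facts \eqref{F1} and \eqref{F2} remain valid with $D_A\to\nabla_A$, since
they rest only on a change of Grassmann coordinates and on the Leibniz rule.
Let $\mathfrak I$ be the ideal of all $u$ with $u\Sigma=0$. Its elements have no
body, for otherwise $\Sigma$ would vanish on an open set. By \eqref{conc}, it
contains $\Del\Sigma-X$ and all derivatives of $\Sigma$ of order less than $n$.
In particular it contains
\begin{equation}
 \Xb^{\dJ}=X^{-1}\Del^{\dJ}\Sigma\,.
\end{equation}
By \eqref{alg}, reordering covariant derivatives produces only terms of lower
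order. The operator $\Nb_{\dK}\Del^{\dJ}-\delta_{\dK}^{\dJ}\Del$ therefore has
order less than $n$, and
\begin{equation}\label{DXic}
 \Nb_{\dK}\Xb^{\dJ}-\delta_{\dK}^{\dJ}\in\mathfrak I\,.
\end{equation}
Thus $\Nb\Xb$ is invertible, and \eqref{F1} gives $\Sigma=h\,\delta(\Xb)$.
Eqs.~\eqref{F2}, \eqref{DXic} and \eqref{conc2} imply $h-X\in\mathfrak I$, so $h$
is invertible. Using \eqref{F1} again, we conclude that
\begin{equation}\label{solc}
 \mathfrak I=(\Xb)\,,\qquad\Sigma=X\,\delta(\Xb)\,.
\end{equation}
Conversely, $X\delta(\zeta)/\det(\Nb\zeta)$ solves \eqref{conc} by \eqref{F2}
whenever $\Nb\zeta$ is invertible. As before, it depends only on the ideal
$(\zeta)$.

We again require $\det(1-B\bar B)$ to be invertible, now with
$B_I{}^{\dJ}=\nabla_I\Xb^{\dJ}$. The derivation from \eqref{Y} to \eqref{delta}
made no use of the algebra of covariant derivatives. It needed the relation
$\Db\Xb=1$ only on $Y$, where it is supplied by \eqref{DXic}. That derivation
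therefore applies with $D_A\to\nabla_A$ and $f\to X$, and the independent fields
are again $(\lambda,b,c)$.

For any real invertible scalar $\cF$, with $X$ and $\cF$ independent of $\Sigma$,
we obtain
\begin{equation}\label{mainc}
 -\intz E\,\cF\,\Sigma\Sib
 =-\int\!\rd^4x\,\det(\mathbb E_m{}^a)\,\big(\cF X\bar X\big)\big|_Y\,
 \det(1-b\bar b)\,.
\end{equation}
The fields $c$ are pure gauge, and the equation for $b$ has the unique solution
$b=0$. Thus \emph{in any curved superspace and for every $\cN$, the model is
equivalent to the Goldstino brane with tension $\cF X\bar X$}. For $\cN=1$ this is
the brane action of \cite{BMST,BHKMS}.

The change of variables is invertible for each configuration of the supergravity
and matter fields, so the equivalence persists when these are dynamical. The
argument leading to \eqref{rec} also used only the Leibniz rule. The conditions
\begin{equation}\label{irrc}
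 \Sigma\Sib\;\nabla_{[I_1}\cdots\nabla_{I_k]}\Xb^{\dJ}=0\,,\qquad k=1,\dots,n\,,
\end{equation}
therefore have exactly one solution for each $\lambda$, and define an irreducible
Goldstino superfield in every background.

In old minimal $\cN=1$ supergravity and in $\cN=2$ ${\rm SU}(2)$ superspace there
is a chiral projection operator $\Del_c$, see \cite{BK,KMT}. It maps scalars to
covariantly chiral scalars and, suitably normalised, differs from $\Del$ by terms
of lower order. If $X$ is chiral and \eqref{conc1} holds, then \eqref{conc2} is
equivalent to the modified linear constraint
\begin{equation}\label{linc}
 \Del_c\Sigma=X\,.
\end{equation}
Indeed, \eqref{linc} prevents $\Sigma$ from vanishing on an open set, and the
lower-order terms lie in $\mathfrak I$. Hence $\Del\Sigma-X\in\mathfrak I$, which
is \eqref{conc2} with $\Del\Sigma$ invertible. In the other direction,
$\Del_c\Sigma-X$ is chiral and lies in $(\Xb)$. It vanishes by the third fact of
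section \ref{sec2}, whose proof is unchanged. For $\cN=1$ the constraints are thus
$-\frac14(\bar{\cal D}^2-4R)\Sigma=X$ and $\Sigma^2=0$, without the third
condition imposed in \cite{KT,K15}.

It remains to determine when that third condition,
\begin{equation}\label{KTc}
 \Sigma\,\Del\nabla_I\Sigma=X\nabla_I\Sigma\,,
\end{equation}
can be imposed. We now assume the standard supergravity constraint
$T_{IJ}{}^a=0$. Then \emph{eqs.~\eqref{conc} and \eqref{KTc} have a solution for
every $\lambda(x)$ if and only if}
\begin{equation}\label{Tzero}
 T_{IJ}{}^{\dK}=0\,,
\end{equation}
\emph{and in that case \eqref{KTc} is equivalent to \eqref{irrc}}.

To see this, note first that \eqref{KTc} is equivalent to
$\nabla_I\Xb\in(\Xb)$. The proof is that of section \ref{sec3}, with
$X^{-1}\nabla_IX$ absorbed into $u_I$. If this condition holds, then $\nabla_I$
preserves $(\Xb)$. In the identity
\begin{equation}
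 \{\nabla_I,\nabla_J\}\Xb^{\dK}=T_{IJ}{}^L\nabla_L\Xb^{\dK}
 +T_{IJ}{}^{\dot L}\Nb_{\dot L}\Xb^{\dK}+R_{IJ}\Xb^{\dK}\,,
\end{equation}
the left-hand side and the first and last terms on the right then lie in $(\Xb)$.
Since $\Nb\Xb$ is invertible, we find
\begin{equation}\label{obst}
 \Sigma\;T_{IJ}{}^{\dK}=0\,.
\end{equation}
In particular, this torsion vanishes on $Y$. If it does so for every $\lambda$,
it vanishes identically.

Conversely, suppose that \eqref{Tzero} holds. Then $\{\nabla_I,\nabla_J\}$
contains only undotted spinor derivatives and structure group generators. By
induction on $k$, every $\nabla_{I_1}\cdots\nabla_{I_k}\Xb$ is a linear
combination of antisymmetrised undotted derivatives of $\Xb$ of order at most
$k$. Those of order greater than $n$ are zero, and the others vanish on $Y$ by
\eqref{irrc}. Hence $\Xb\in\mathfrak K$, and the argument of section \ref{sec3}
gives $\nabla_I\Xb\in(\Xb)$. The unique solution of \eqref{irrc} therefore obeys
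\eqref{KTc}. The reverse implication holds because $\nabla_I$ preserves $(\Xb)$.

The obstruction \eqref{obst} also applies to chiral Goldstino superfields.
The nilpotency conditions of \cite{KM,CDF,KMT} force such a superfield to have the
form $\bar\Phi=h\,\delta(\zeta)$, with $h$ and $\Nb\zeta$ invertible. In a general
background this follows from \eqref{solc}, applied to $\bar\Phi$ with
$X=\Del\bar\Phi$. Differentiating $\zeta\bar\Phi=0$ and using
$\nabla_I\bar\Phi=0$ gives $\nabla_I\zeta\in(\zeta)$, and hence
$\bar\Phi\,T_{IJ}{}^{\dK}=0$.

Condition \eqref{Tzero} is satisfied in the $\cN=1$ and $\cN=2$ geometries
mentioned above. In $\cN=3$ conformal supergravity, however, one has \cite{KR}
\begin{equation}
 \{\nabla_\alpha^i,\nabla_\beta^j\}
 =2\varepsilon_{\alpha\beta}\varepsilon^{ijk}\,
 \bar W_{\dot\alpha}\Nb^{\dot\alpha}_k+\text{structure group generators}\,,
\end{equation}
where $W_\alpha$ is the super-Weyl spinor. This torsion component depends only on
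the supervielbein, so it is the same in the conformal superspace of \cite{KR} and
in the ${\rm U}(3)$ superspace obtained from it by degauging. Neither \eqref{KTc}
nor a nilpotent chiral superfield can therefore accommodate arbitrary Goldstini
unless $W_\alpha=0$. The constraints \eqref{conc}, with or without \eqref{irrc},
do so for any $W_\alpha$.

Two limitations should be noted. We have not constructed supergravity actions for
$\cN>2$; eq.~\eqref{mainc} describes the Goldstino sector in whichever geometry is
supplied. Also, the equivalence of the reducible and irreducible models has been
shown for couplings through $X$ and $\cF$. A term linear in $\Sigma$ with a
generic non-chiral coefficient breaks the gauge symmetry. In its presence,
\eqref{irrc} should be kept as a constraint.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{VA} D.~V.~Volkov and V.~P.~Akulov, ``Is the neutrino a Goldstone
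particle?,'' Phys.\ Lett.\ B {\bf 46} (1973) 109.

\bibitem{BHKMS} I.~Bandos, M.~Heller, S.~M.~Kuzenko, L.~Martucci and D.~Sorokin,
``The Goldstino brane, the constrained superfields and matter in $\cN=1$
supergravity,'' JHEP {\bf 1611} (2016) 109 [arXiv:1608.05908].

\bibitem{Rocek} M.~Ro\v{c}ek, ``Linearizing the Volkov-Akulov model,''
Phys.\ Rev.\ Lett.\ {\bf 41} (1978) 451.

\bibitem{IK} E.~A.~Ivanov and A.~A.~Kapustnikov, ``General relationship between
linear and nonlinear realisations of supersymmetry,''
J.\ Phys.\ A {\bf 11} (1978) 2375.

\bibitem{Casalbuoni} R.~Casalbuoni, S.~De Curtis, D.~Dominici, F.~Feruglio and
R.~Gatto, ``Non-linear realization of supersymmetry algebra from supersymmetric
constraint,'' Phys.\ Lett.\ B {\bf 220} (1989) 569.

\bibitem{KS} Z.~Komargodski and N.~Seiberg, ``From linear SUSY to constrained
superfields,'' JHEP {\bf 0909} (2009) 066 [arXiv:0907.2441].

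\bibitem{LR} U.~Lindstr\"om and M.~Ro\v{c}ek, ``Constrained local superfields,''
Phys.\ Rev.\ D {\bf 19} (1979) 2300.

\bibitem{KMT} S.~M.~Kuzenko, I.~N.~McArthur and G.~Tartaglino-Mazzucchelli,
``Goldstino superfields in $\cN=2$ supergravity,''
JHEP {\bf 1705} (2017) 061 [arXiv:1702.02423].

\bibitem{KT} S.~M.~Kuzenko and S.~J.~Tyler, ``Complex linear superfield as a model
for Goldstino,'' JHEP {\bf 1104} (2011) 057 [arXiv:1102.3042].

\bibitem{FHKU} F.~Farakos, O.~Hul\'ik, P.~Ko\v{c}\'i and R.~von Unge,
``Non-minimal scalar multiplets, supersymmetry breaking and dualities,''
arXiv:1507.01885.

\bibitem{KT15} S.~M.~Kuzenko and S.~J.~Tyler, ``Comments on the complex linear
Goldstino superfield,'' arXiv:1507.04593.

\bibitem{SW} S.~Samuel and J.~Wess, ``A superfield formulation of the non-linear
realization of supersymmetry and its coupling to supergravity,''
Nucl.\ Phys.\ B {\bf 221} (1983) 153.

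\bibitem{Wess} J.~Wess, ``Nonlinear realization of supersymmetry,'' in
{\it Mathematical Aspects of Superspace}, Reidel, Dordrecht, 1984.

\bibitem{KM} S.~M.~Kuzenko and I.~N.~McArthur, ``Goldstino superfields for
spontaneously broken $\cN=2$ supersymmetry,'' arXiv:1105.3001.

\bibitem{CDF} N.~Cribiori, G.~Dall'Agata and F.~Farakos, ``Interactions of $\cN$
Goldstini in superspace,'' Phys.\ Rev.\ D {\bf 94} (2016) 065019
[arXiv:1607.01277].

\bibitem{K15} S.~M.~Kuzenko, ``Complex linear Goldstino superfield and
supergravity,'' JHEP {\bf 1510} (2015) 006 [arXiv:1508.03190].

\bibitem{BMST} I.~Bandos, L.~Martucci, D.~Sorokin and M.~Tonin, ``Brane induced
supersymmetry breaking and de Sitter supergravity,''
JHEP {\bf 1602} (2016) 080 [arXiv:1511.03024].

\bibitem{GKK} M.~L.~Graesser, R.~Kitano and M.~Kurachi, ``Higgsinoless
supersymmetry and hidden gravity,'' arXiv:0907.2988.

\bibitem{CG} C.~A.~Cremonini and P.~A.~Grassi, ``Power to integral forms,''
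arXiv:2105.09196.

\bibitem{Howe} P.~S.~Howe, ``Supergravity in superspace,''
Nucl.\ Phys.\ B {\bf 199} (1982) 309.

\bibitem{BK} I.~L.~Buchbinder and S.~M.~Kuzenko, {\it Ideas and Methods of
Supersymmetry and Supergravity}, IOP, Bristol, 1998.

\bibitem{KR} S.~M.~Kuzenko and E.~S.~N.~Raptakis, ``$\cN=3$ conformal superspace
in four dimensions,'' arXiv:2312.07242.

\end{thebibliography}
\end{footnotesize}

\end{document}
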